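\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Rbar}{\overline{\mathcal{R}}_{6,3}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title[Level three curves of genus six]{The rational connectedness of the moduli space of curves of genus $6$ with a point of order $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

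This paper studies the birational geometry of the moduli space $\cR_{g,3}$ in genus $g=6$. This is the irreducible variety of dimension $3g-3$ which parametrizes pairs $(C,\eta)$, with $C$ a smooth complex curve of genus $g$ and $\eta\in \mathrm{Pic}^0(C)$ of order $3$. Equivalently, it parametrizes connected \'etale $\mu_3$-covers $\tC\to C$.

Bauer and Catanese \cite{BC} proved that $\cR_{3,3}$ is rational. Bauer and Verra \cite{BV} proved the rationality of the quotient of $\cR_{4,3}$ by $\eta\mapsto\eta^{-1}$. Garbagnati and Verra \cite{GV} showed that a general pair of genus $5$ moves in a linear system on a K3 surface, so that $\cR_{5,3}$ is uniruled. In genus $6$ their K3 surfaces account for at most $13$ of the $15$ moduli. In the other direction, $\cR_{g,3}$ is of general type for $g\geq 12$ by Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS}, and already for $g=8$ by Bruns \cite{Br}. To our knowledge, $g=6$ was the first genus in which the Kodaira dimension was unknown.

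A general curve of genus $6$ carries exactly five line bundles $L$ of degree $6$ with $h^0(L)=3$. Each of them leads to the following description of $(C,\eta)$.

\begin{teo}\label{geom}
Let $(C,\eta)\in\cR_{6,3}$ be general and let $L$ be one of these five bundles. The three sections of $L$, together with the unique sections of $L\otimes\eta$ and $L\otimes\eta^{-1}$, embed $\tC$ in a complete intersection $\tS\subset\PP^4$ of two $\mu_3$-invariant cubics. On the sextic surface $\tS/\mu_3\subset\PP(1,1,1,2)$ the curve $C$ moves in a net. The induced rational map $\PP^2\dashrightarrow\cR_{6,3}$ is generically finite onto its image.
\end{teo}

Thus $\cR_{6,3}$ is uniruled. By using the five nets together we obtain our main result.

\begin{teo}\label{main}
The moduli space $\cR_{6,3}$ is rationally connected. In particular its Kodaira dimension is $-\infty$.
\end{teo}

As usual, this is a statement about any projective model. We do not decide whether $\cR_{6,3}$ is unirational.

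The first section constructs the nets, for nodal curves as well, and computes their tangent directions. The second section shows that, at a curve with icosahedral symmetry, the five nets span the normal space to a unirational boundary stratum of codimension $6$. All calculations can be done by hand.

Several ideas come from earlier work. Bruno and Verra \cite{BrV} proved that $\mathcal M_{15}$ is rationally connected by moving a curve on a canonical complete intersection surface until it reaches a unirational part of the boundary. The simultaneous use of the twists of a linear system by $\eta$ and $\eta^{-1}$ appears, for the canonical system, in \cite{BC} and \cite{GV}. Nodal rational curves serve as test curves for level structures in \cite{CEFS}. The icosahedral curve is a singular member of the Wiman--Edge pencil, see \cite{DFL}.

\section{The geometric description of triples $(C,\eta,L)$}

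We work over $\CC$. By a \emph{cover} $\pi:\tC\to C$ we mean an admissible $\mu_3$-cover of a stable curve of genus $6$. So $\tC$ is a connected stable curve of genus $16$, we have $C=\tC/\mu_3$, and the action is free except at some nodes, the \emph{fixed nodes}. At a fixed node $\tC$ has the equation $a_1a_2=0$, and $\varepsilon\in\mu_3$ multiplies $a_j$ by $\varepsilon^j$.

We use the following facts from \cite{ACV} and \cite[\S1]{CEFS}. Covers have a projective coarse moduli space $\Rbar$, which compactifies $\cR_{6,3}$. The base $(\cU,o)$ of the universal deformation of a cover is smooth of dimension $15$. The map $\cU\to\Rbar$, $b\mapsto[b]$, is the quotient by a finite group onto an open set. Near a fixed node the universal family is $a_1a_2=\tau$, and the functions $\tau$ of the various fixed nodes are part of a coordinate system on $\cU$.

From now on $C$ is irreducible. Write $\pi_*\cO_{\tC}=\cO_C\oplus\cE_1\oplus\cE_2$ for the decomposition into eigensheaves. If $C$ is smooth, $\cE_1$ and $\cE_2$ are $\eta^{\pm1}$, and hence $\chi(\cE_j)=-5$ in all cases. Let $L$ be a line bundle of degree $6$ on $C$ and put $A:=\omega_C\otimes L^{-1}$.

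\medskip
\noindent{\bf Conditions on $L$.}
\begin{itemize}
\item[1)] $L$ is globally generated, $H^0(L)$ has a basis $x_0,x_1,x_2$, and the multiplication $H^0(L)\otimes H^0(A)\to H^0(\omega_C)$ is an isomorphism.
\item[2)] For $j=1,2$ the space $H^0(L\otimes\cE_j)\subset H^0(\pi^*L)$ has dimension one, with generator $y_j$. The six products $x_ix_k$ and $w:=y_1y_2$ form a basis of $H^0(L^2)$.
\item[3)] The only common zeros of $y_1$ and $y_2$ are the fixed nodes.
\end{itemize}
\medskip

Let $T:=\CC[x_0,x_1,x_2,w]$ with $\deg w=2$, and $R:=\bigoplus_{n\ge0}H^0(L^n)$.

\begin{lem}\label{HB}
Under conditions 1) and 2), the map $T\to R$ is surjective and there is a resolution
$$0\to T(-6)^2\to T(-4)^3\to T\to R\to0 .$$
In particular $C$ embeds in $\PP(1,1,1,2)$, and
$$H^0(L^3)=\Sym^3H^0(L)\oplus wH^0(L).$$
\end{lem}

\begin{proof}
We may assume that $x_1,x_2$ have no common zero. The sequences
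$$0\to L^{n-2}\to (L^{n-1})^{\oplus2}\to L^n\to0$$
show that $x_1,x_2$ is a regular sequence on $R$. Put $\bar R:=R/(x_1,x_2)$. By Serre duality they also give
$$\bar R_2^*=H^0(\omega_C)/(x_1,x_2)H^0(A),\qquad \bar R_3^*=H^0(A),\qquad \bar R_n=0\quad (n\ge4).$$
By 1), the spaces $\bar R_2,\bar R_3$ have dimension two, and multiplication by $x_0$ is an isomorphism between them. By 2), $\bar R_2$ is spanned by $x_0^2$ and $w$. Hence $\bar R=\CC[x_0,w]/(x_0^2,w)^2$. So $T\to R$ is surjective, and $R$ has the same graded Betti numbers as $\bar R$.
\end{proof}

The sections $y_j^3$ are invariant, so they lie in $H^0(L^3)$. By the lemma we can write uniquely
\begin{equation}\label{cubics}
y_j^3=u_j:=f_j(x)+l_j(x)\,w\qquad(j=1,2),
\end{equation}
with $f_j$ cubic and $l_j$ linear. Both $f_j$ vanish at the image in $\PP^2$ of any fixed node. We call $L$ \emph{good} if it satisfies 1), 2), 3) and
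\begin{itemize}
\item[4)] the plane cubics $f_1=0$ and $f_2=0$ meet transversally at the image of every fixed node.
\end{itemize}

Substituting $w=y_1y_2$ in \eqref{cubics} gives two invariant cubic equations in $x_0,x_1,x_2,y_1,y_2$. They define a surface $\tS\subset\PP^4$. Its quotient by $\mu_3$ is the sextic
$$S:\quad F:=w^3-u_1u_2=0$$
in $\PP(1,1,1,2)$, which contains $C$. The coefficient of $w^3$ in $F$ is $1$, so $S$ misses the singular point of $\PP(1,1,1,2)$ and $\omega_S=\cO_S(1)$. The map $\tS\to S$ is a $\mu_3$-torsor outside $\{u_1=u_2=w=0\}$.

We fix some notation at a fixed node, with image $n\in C$. Choose a basis $x_*,x',x''$ of $H^0(L)$, unimodular with respect to $x_0,x_1,x_2$, such that $x_*(n)\ne0$. Dehomogenize by setting $x_*=1$, and put
\begin{equation}\label{local}
J:=\frac{\partial(f_1,f_2)}{\partial(x',x'')}(n),\qquad y_j=c_ja_j+\text{higher order terms}.
\end{equation}
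Condition 4) says that $J\neq0$, that is, that $u_1,u_2,w$ are local coordinates on $\PP(1,1,1,2)$ at $n$. Then $\tS$ is smooth over $n$, with local coordinates $y_1,y_2$.

\begin{lem}\label{preimage}
If $L$ is good, then $\tC\cong C\times_S\tS$. At each fixed node $c_1c_2\neq0$, and $C$ is a Cartier divisor on $S$ with a local equation $e$ which on $\tS$ has the form $y_1y_2+{}$higher order terms.
\end{lem}

\begin{proof}
Away from the fixed nodes, 3) shows that $\tC\to C\times_S\tS$ is a map of $\mu_3$-torsors, hence an isomorphism.

At a fixed node, $u_1,u_2,w$ generate the maximal ideal $(a_1^3,a_2^3)$ of $C$ at $n$. If $c_1=0$, then $y_1$ and $y_2$ vanish to orders at least $4$ and $2$ on the branch with parameter $a_1$. So $u_1,u_2,w$ all vanish there to order at least $6$, a contradiction. In the same way $c_2\ne0$. Thus $\tC$ embeds locally in $\tS$ as a node tangent to the two axes. Its equation $e$ can be chosen to be an eigenvector with quadratic part $y_1y_2$. It is then invariant, and it defines $C$ in $S$.
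\end{proof}

We now make $C$ move. By the Hilbert--Burch theorem and Lemma \ref{HB}, the ideal $I\subset T$ of $C$ is generated by the entries of a vector product $m_1\times m_2$, where $m_1,m_2\in T_2^{\oplus 3}$. Since $F\in I$, there is a third vector $m_3\in T_2^{\oplus3}$ with
$$F=\det(m_1,m_2,m_3).$$
Put $\Delta^1:=m_2\times m_3$, $\Delta^2:=m_3\times m_1$, $\Delta^3:=m_1\times m_2$. For $\xi\in\CC^2$ let $C_\xi$ be the scheme defined by the entries of
\begin{equation}\label{net}
(m_1+\xi_1m_3)\times(m_2+\xi_2m_3)=\Delta^3-\xi_1\Delta^1-\xi_2\Delta^2 .
\end{equation}
The scalar product of this vector with $m_3$ is $F$, so $C_\xi\subset S$. This is our net. We set $\tC_\xi:=C_\xi\times_S\tS$.

\begin{prop}\label{Phi}
Let $L$ be good. There is a germ of holomorphic map $\Phi_L:(\cU\times\CC^2,(o,0))\to(\cU,o)$ such that:
\begin{itemize}
\item[i)] $\Phi_L(b,0)=b$, and $\Phi_L(o,\xi)$ classifies $\tC_\xi$;
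\item[ii)] for each $b$, the map $\xi\mapsto[\Phi_L(b,\xi)]$ is the restriction of a rational map $\PP^2\dashrightarrow\Rbar$ which is regular near the origin.
\end{itemize}
In particular, $[b]$ and $[\Phi_L(b,\xi)]$ are equal or lie on a rational curve.
\end{prop}

\begin{proof}
Let $\tC_b\to C_b$ be the cover over $b\in\cU$. Near $L$, the cohomology of the line bundles in the relative Picard variety of the curves $C_b$ is computed by a $2\times3$ matrix of functions vanishing at $L$. The differential of this matrix along $H^1(\cO_C)$ is the transpose of the isomorphism in 1). By the implicit function theorem, $L$ extends to a holomorphic family of bundles $L_b$ with $h^0(L_b)=3$. Also $h^1(L\otimes\cE_j)=0$ and $h^1(L^n)=0$ for $n\geq2$. So the $x_i$ and $y_j$ extend, and 1), 2) hold for $b$ near $o$. The forms $u_j$ and the vectors $m_k$ are obtained by solving linear systems of constant rank. Hence they can be chosen holomorphically in $b$. We obtain families
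$$C_{b,\xi}\subset S_b,\qquad \tC_{b,\xi}=C_{b,\xi}\times_{S_b}\tS_b .$$

For $(b,\xi)$ near $(o,0)$ the minors \eqref{net} still define a scheme of codimension two. So the Hilbert--Burch complex stays exact, and the family $C_{b,\xi}$ is flat. Away from the fixed nodes of $\tC$, the family $\tC_{b,\xi}$ is \'etale over it. Near the image of a fixed node the central fibre $C$ is Cartier on $S$, so by flatness the family $C_{b,\xi}$ is cut out on $S_b$ by one equation. The pull-back of this equation is a nonzerodivisor on the smooth germ of $\tS$. Therefore $\tC_{b,\xi}$ is flat there as well.

By Lemma \ref{preimage}, the $\tC_{b,\xi}$ form an equivariant deformation of $\tC$. Let $\Phi_L$ be its classifying map. The natural map $\tC_b\to\tC_{b,0}$ is an isomorphism for $b=o$, hence for $b$ near $o$. This gives i).

For fixed $b$ the family $\tC_{b,\xi}$ is algebraic in $\xi$. It is a flat family of covers over a Zariski open set, which contains the small values of $\xi$ considered above. This gives ii). For the last assertion, take the image of a line through $0$ and $\xi$.
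\end{proof}

Let $\Pi_L\subset T_o\cU$ be the image of the differential of $\Phi_L(o,\cdot)$ at $0$. For a fixed node with smoothing parameter $\tau$, let $\dot\tau(\xi)$ be the derivative of $\tau\circ\Phi_L(o,\cdot)$ at $0$ in the direction $\xi$. Let $p$ be the point of the normalization of $C$ which lies under the branch with parameter $a_1$.

\begin{prop}\label{tangent}
Let $L$ be good. There is an isomorphism $\CC^2\to H^0(A)$, $\xi\mapsto s_\xi$, such that at every fixed node, in the notation \eqref{local},
$$c_1c_2\,\dot\tau(\xi)=J\cdot\res_p(x_*s_\xi).$$
Here $x_*s_\xi$ is regarded as an element of $H^0(\omega_C)$.
\end{prop}

\begin{proof}
The module $I/(F)$ is generated by the entries $\Delta^3_i$, with relations $m_1,m_2,m_3$. The scalar product $m_k\cdot\Delta^l$ is $0$ or $F$. So there is a homomorphism
$$\varphi_\xi:\cI_{C/S}\to\cO_S,\qquad \Delta^3_i\mapsto\xi_1\Delta^1_i+\xi_2\Delta^2_i .$$
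We have $\mathcal{E}xt^1(\cO_C,\omega_S)=\omega_C$ and $\omega_S=\cO_S(1)$. This gives an exact sequence
$$0\to H^0(\cO_S)=\CC\to\Hom(\cI_{C/S},\cO_S)\to H^0(A).$$
Let $s_\xi$ be the image of $\varphi_\xi$. If $s_\xi=0$, then for some constant $c$ the vector of quartics $\xi_1\Delta^1+\xi_2\Delta^2-c\Delta^3$ vanishes on the sextic $S$, hence is zero. The $\Delta^k$ are linearly independent because $F\neq0$, so $\xi=0$. As $h^0(A)=2$, the map $\xi\mapsto s_\xi$ is an isomorphism.

Now work at a fixed node, and let $k_\xi:=\varphi_\xi(e)$, with $e$ as in Lemma \ref{preimage}. By \eqref{net}, $\tC_\xi$ has the local equation $e=k_\xi$. Since $e=y_1y_2+\cdots$ and $y_j=c_ja_j+\cdots$, we get
$$c_1c_2\,\dot\tau(\xi)=k_\xi(n).$$

On the other hand, $x_*s_\xi$ is the Poincar\'e residue along $C$ of $(k_\xi/e)\,\Omega$, where $\Omega$ is the residue along $S$ of $dx'\wedge dx''\wedge dw/F$. At $n$ we have $du_1\wedge du_2\wedge dw=J\,dx'\wedge dx''\wedge dw$. The residue of $du_1\wedge du_2\wedge dw/F$ is $\pm\, du_1\wedge dw/u_1$, which pulls back to $\pm3\,dy_1\wedge dy_2$ on $\tS$. Hence $\pi^*(x_*s_\xi)$ has residue $\pm3k_\xi(n)/J$ on the branch with parameter $a_1$. Pulling back by $\pi$ multiplies this residue by $3$, so $\res_p(x_*s_\xi)=\pm k_\xi(n)/J$. The sign is the same at all nodes, and we absorb it into $s_\xi$.
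\end{proof}

\section{Rational connectedness of the moduli space}

Let $p_i,q_i$ be six pairs of points of $\PP^1$, all twelve distinct. Let $P,Q\in H^0(\cO(6))$ have divisors $\sum p_i$ and $\sum q_i$. The equations
$$Y_1^2=QY_2,\qquad Y_2^2=PY_1,\qquad Y_1Y_2=PQ$$
define a smooth cyclic triple cover of $\PP^1$, totally ramified at the twelve points. The section $Y_1$ has simple zeros over the $p_i$ and double zeros over the $q_i$, and the reverse holds for $Y_2$. Gluing the point over $p_i$ to the point over $q_i$ gives a cover $\tC\to C$ with six fixed nodes, where $C=\PP^1/(p_i\sim q_i)$. We call these covers \emph{special}. Let $\tau_i$ be the six smoothing parameters, and $d\tau:=(d\tau_i):T_o\cU\to\CC^6$.

Theorem \ref{main} will be deduced from the following statement.

\begin{prop}\label{span}
There is a special cover with five distinct good line bundles $L_0,\dots,L_4$ such that $d\tau(\Pi_{L_0}+\dots+\Pi_{L_4})=\CC^6$. Moreover, each $\Pi_{L_k}$ has dimension two.
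\end{prop}

\subsection{The tangent directions at a special cover}

Let $L$ be a line bundle of degree $6$ on the base $C$ of a special cover. We identify its pull-back to $\PP^1$ with $\cO(6)$. The section $Y_j$ vanishes over all the $p_i,q_i$, so it descends to a section of $\pi^*L$. Any other section in the same eigenspace is $Y_j$ times a rational function on $\PP^1$. This function has no pole, since a pole would lower a vanishing order by at least $3$. Thus $h^0(L\otimes\cE_j)=1$, condition 3) holds, and
$$y_j=Y_j,\qquad w=PQ,\qquad u_1=wQ,\qquad u_2=wP .$$

Fix a generator $\theta$ of $\omega_{\PP^1}\otimes\cO(2)$. We view $H^0(A)$ inside $H^0(\cO(4))$, the product of $x\in H^0(L)$ and $s\in H^0(A)$ being the differential $xs\,\theta/w$. Near each of the twelve points, fix a trivialization of $\cO(2)$ and a nonvanishing vector field $\partial$. With $x=(x_0,x_1,x_2)$, define $\gamma_i$ and $D_i$ by
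$$x(q_i)=\gamma_i\,x(p_i),\qquad D_i:=\det\big(x(p_i),\partial x(p_i),\partial x(q_i)\big).$$
Finally, put
$$U:=\{G\in H^0(\cO(6))\ :\ wG\in\Sym^3H^0(L)\}.$$

\begin{lem}\label{formula}
Let $L$ satisfy 1) and 2). Suppose that $G^+,G^-\in U$ span the same space as $P,Q$ modulo $H^0(L)$, and that for all $i$
$$B_i:=G^+(p_i)G^-(q_i)-G^+(q_i)G^-(p_i)\ne0 .$$
Then $L$ is good, $D_i\neq0$, and
$$d\tau(\Pi_L)=\{(\kappa_iv_i(s))_i\ :\ s\in H^0(A)\},\qquad v_i(s):=\frac{B_i\,s(p_i)}{\gamma_iD_i},$$
where the $\kappa_i$ are nonzero constants independent of $L$.
\end{lem}

\begin{proof}
By \eqref{cubics}, $f_1=w(Q-l_1)$ and $f_2=w(P-l_2)$, so $Q-l_1$ and $P-l_2$ lie in $U$. Lemma \ref{HB} gives $U\cap H^0(L)=0$. Hence $Q-l_1,P-l_2$ is a basis of $\langle G^+,G^-\rangle$. Let $c\ne0$ be the determinant of this change of basis.

Consider the node given by $p=p_i$, $q=q_i$. Differentiate $f_1/x_*^3$ and $f_2/x_*^3$ along its two branches, and take the determinant of the resulting $2\times2$ matrix. The chain rule gives
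$$\frac{c\;\partial w(p)\,\partial w(q)\,B_i}{x_*(p)^3x_*(q)^3}=J\cdot\frac{D_i}{x_*(p)^2x_*(q)} .$$
The left side is nonzero. So $J\neq0$ and $D_i\neq0$, and $L$ is good.

The leading coefficients of $Y_1$ over $p$ and of $Y_2$ over $q$ do not depend on $L$. So, up to nonzero factors independent of $L$, we have $c_1c_2=1/(x_*(p)x_*(q))$ and $\res_p(x_*s)=x_*(p)s(p)$. Proposition \ref{tangent} now gives
$$\dot\tau_i(\xi)=\kappa_i\,c\,\frac{x_*(p)}{x_*(q)}\,\frac{B_i\,s_\xi(p)}{D_i}=\kappa_i\,v_i(c\,s_\xi).\qedhere$$
\end{proof}

\subsection{The icosahedral curve}

Put
$$\zeta:=e^{2\pi\sqrt{-1}/5},\qquad \alpha:=\zeta+\zeta^{-1}=\tfrac{\sqrt5-1}{2},\qquad\beta:=\zeta^2+\zeta^{-2}.$$
We use freely that $\alpha+\beta=\alpha\beta=-1$, $\alpha-\beta=\sqrt5$, $\alpha^2=1-\alpha$, $\alpha^3=2\alpha-1$ and $\alpha^5=5\alpha-3$. As our six pairs we take the opposite vertices of an icosahedron:
$$(p_\infty,q_\infty)=(0,\infty),\qquad(p_j,q_j)=(\zeta^j\alpha,\zeta^j\beta)\quad(j\in\ZZ/5).$$
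We identify $H^0(\cO(2k))$ with the Laurent polynomials in $t$ with exponents between $-k$ and $k$. This trivializes $\cO(2)$ on $\CC^*$, where we take $\theta=dt/t$ and $\partial=t\,d/dt$. Then
$$P=t^3-\alpha^5t^{-2},\qquad Q=t^2-\beta^5t^{-3}.$$

With $X:=t-t^{-1}$, define
\begin{gather*}
h_0:=t+t^{-1},\quad h_1:=X-2\alpha,\quad h_2:=X-2\beta\quad\in H^0(\cO(2)),\\
s_0:=X+1,\quad s_1:=X^2+4\quad\in H^0(\cO(4)),\\
\sigma_0:=s_0,\quad\sigma_1:=s_1+\alpha s_0,\quad\sigma_2:=s_1+\beta s_0,\qquad\lambda:=s_1/s_0 .
\end{gather*}
Expanding, one finds
\begin{gather}
h_0^2=s_1,\qquad h_1^2=s_1-4\alpha s_0,\qquad h_2^2=s_1-4\beta s_0,\label{squares}\\
w=t^5+11-t^{-5}=\sigma_0\sigma_1\sigma_2,\qquad\partial\lambda=h_0h_1h_2/s_0^2 .\label{wl}
\end{gather}
By \eqref{squares}, $h=(h_0,h_1,h_2)$ embeds $\PP^1$ as a diagonal conic. Hence the sign change $\iota_k:h_k\mapsto-h_k$ acts on the ring $\bigoplus_nH^0(\cO(2n))$ and on $\PP^1$. It fixes $s_0$ and $s_1$.

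The values of $h$ and $s_0$ at the twelve points are as follows. The first row is given up to scalars. The rows $i=-1,-2$ are the complex conjugates of the rows $i=1,2$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$i$ & $h(p_i)$ & $h(q_i)$ & $s_0(p_i)$\\
\hline\hline
$\infty$ & $(1,-1,-1)$ & $(1,1,1)$ & $0$\\
\hline
$0$ & $\sqrt5\,(1,-1,1)$ & $\sqrt5\,(-1,-1,1)$ & $0$\\
\hline
$1$ & $(1-\zeta,\ -\sqrt5(1-\zeta),\ \sqrt5\beta\zeta^3)$ & $\zeta^{-1}(h_0,-h_1,h_2)(p_1)$ & $\sqrt5\,\zeta$\\
\hline
$2$ & $(\zeta^3-1,\ -\sqrt5\alpha\zeta^4,\ -\sqrt5(\zeta^3-1))$ & $\zeta^{2}(h_0,h_1,-h_2)(p_2)$ & $-\sqrt5\,\zeta^3$\\
\hline
\end{tabular}
\end{center}

In particular, $\sigma_0$ vanishes on the pairs $i=\infty,0$, while $\sigma_1$ vanishes on the pairs $i=\pm1$ and $\sigma_2$ on the pairs $i=\pm2$. The involution $\iota_k$ exchanges $p_i$ and $q_i$ for the two pairs on which $\sigma_k$ vanishes.

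\begin{lem}\label{ico}
The sextics $x_k:=h_k\sigma_k$ $(k=0,1,2)$ form a basis of $H^0(L)$ for a line bundle $L$ on $C$ which satisfies 1) and 2). Moreover, $H^0(A)=\langle s_0,s_1\rangle$, and $U$ contains $h_0^3,h_1^3,h_2^3$ and $h_0h_1h_2$.
\end{lem}

\begin{proof}
The $h_k^2$ and the $\sigma_k$ are six distinct members of the base point free pencil $\langle s_0,s_1\rangle$, so the $x_k$ have no common zero. Among the three sextics, $\iota_k$ changes the sign of $x_k$ only. Since $x_k$ vanishes on the two pairs where $\sigma_k$ does, the vectors $x(p_i)$ and $x(q_i)$ are proportional for all $i$. Hence the $x_k$ generate a line bundle $L$ of degree $6$ on $C$.

Let $s\in\langle s_0,s_1\rangle$ and $\{k,k',k''\}=\{0,1,2\}$. By \eqref{wl},
$$\frac{s\,x_k}{w}\,\frac{dt}{t}=\frac{s\,s_0}{\sigma_{k'}\sigma_{k''}}\cdot\frac{s_0}{h_{k'}h_{k''}}\,d\lambda .$$
This differential has at most simple poles, at the zeros of $\sigma_{k'}\sigma_{k''}$. It changes sign under $\iota_{k'}$ and under $\iota_{k''}$. So it has opposite residues at $p_i$ and $q_i$, and it lies in $H^0(\omega_C)$. Thus $\langle s_0,s_1\rangle\subset H^0(A)$.

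The $x_k$ have distinct characters under the sign changes. So the six products $s_0x_k$, $s_1x_k$ are independent, and give a basis of $H^0(\omega_C)$. Now
$$H^0(\cO(4))=\langle s_0,s_1\rangle\oplus\langle h_0h_1,h_0h_2,h_1h_2\rangle .$$
If $s\in H^0(A)$ involved $h_{k'}h_{k''}$, then $sx_k$ would have a component with the character of $h_0h_1h_2$. This character does not occur among the six products. Hence $h^0(A)=2$. Riemann--Roch gives $h^0(L)=3$, and 1) follows.

On cubic forms in $s_0,s_1$ consider the linear functional
$$\Lambda\Big(\sum_{n=0}^3e_ns_1^ns_0^{3-n}\Big):=e_0-4e_2-4e_3 .$$
We have $x_0^2=s_0^2s_1$ and
$$x_1^2=s_1^3-2\alpha s_0s_1^2-7\alpha^2s_0^2s_1-4\alpha^3s_0^3 ,$$
and $x_2^2$ is obtained by replacing $\alpha$ with $\beta$. These three forms are a basis of $\ker\Lambda$. On the other hand, $w=s_0s_1^2-s_0^2s_1-s_0^3$ has $\Lambda(w)=-5$. The products $x_kx_{k'}$ have distinct nontrivial characters, and $h^0(L^2)=7$. This proves 2).

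Finally, $w\,h_0h_1h_2=x_0x_1x_2$ and $w\,h_k^3=x_k\cdot h_k^2\sigma_{k'}\sigma_{k''}$. The three forms $h_k^2\sigma_{k'}\sigma_{k''}$ are
$$s_1(s_1^2-s_0s_1-s_0^2),\quad s_0(s_1-4\alpha s_0)(s_1+\beta s_0),\quad s_0(s_1-4\beta s_0)(s_1+\alpha s_0).$$
They lie in $\ker\Lambda\subset\Sym^2H^0(L)$, which proves the last assertion.
\end{proof}

\begin{lem}\label{G}
The elements
$$G^+:=h_1^3+\alpha^3h_2^3,\qquad G^-:=\sqrt5\,h_0^3+h_0h_1h_2$$
of $U$ span the same space as $P,Q$ modulo $H^0(L)$.
\end{lem}

\begin{proof}
We have $2P=P^++P^-$ and $-2\alpha^5Q=P^+-P^-$, where
$$P^+=X^3+3X-\alpha^5(X^2+2),\qquad P^-=h_0(X^2+\alpha^5X+1).$$
Since $h_1h_2=X^2+2X-4$, we get $P^-=\frac{\alpha}{2}G^-+(4\alpha-3)x_0$. Next,
$$x_1=(X^3+2X-2)-\alpha(X^2-3X+6),$$
and the same holds for $x_2$ with $\beta$ in place of $\alpha$. So modulo $\langle x_1,x_2\rangle$ we have $X^3\equiv2-2X$ and $X^2\equiv3X-6$. This gives $P^+\equiv5\alpha^4h_2$ and $G^+\equiv10\sqrt5\,\alpha^3h_2$.
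\end{proof}

\begin{lem}\label{values}
All six numbers $B_i$ are nonzero. We have $v_\infty(s_0)=0$, $v_\infty(s_1)\ne0$, and
$$\big(v_0(s_0),v_1(s_0),v_2(s_0),v_3(s_0),v_4(s_0)\big)=\tfrac{2}{\sqrt5}\,(0,\alpha^3,1,1,\alpha^3).$$
\end{lem}

\begin{proof}
For $i=\infty,0$ the points $p_i,q_i$ are exchanged by $\iota_0$, which fixes $G^+$ and changes the sign of $G^-$. So $B_i$ is a nonzero multiple of $G^+(p_i)G^-(p_i)$. By the table, this is a nonzero multiple of $(1\pm\alpha^3)(\sqrt5\pm1)$. At these two pairs $s_0$ vanishes and $s_1$ does not.

For $i=1,2$ let $\rho$ be the scalar in the third column of the table, namely $\zeta^{-1}$ and $\zeta^2$ respectively. Then $\gamma_i=\rho^3$. Below, $h_k$ and $s_0$ stand for their values at $p_i$, unless we say otherwise.

For $i=1$ we have $\lambda=-\alpha$. By \eqref{squares}, $h_0^2=-\alpha s_0$, $h_1^2=-5\alpha s_0$ and $h_2^2=\sqrt5\beta^2s_0$. Therefore
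$$B_1=2\rho^3h_0h_1\big(\sqrt5\,h_0^2h_1^2-\alpha^3h_2^4\big)=-20\alpha^2\rho^3h_0h_1s_0^2 .$$
For $i=2$ we have $\lambda=-\beta$, so $h_0^2=-\beta s_0$, $h_1^2=-\sqrt5\alpha^2s_0$ and $h_2^2=-5\beta s_0$. Therefore
$$B_2=2\rho^3h_0h_2\big(\sqrt5\,\alpha^3h_0^2h_2^2-h_1^4\big)=20\alpha\rho^3h_0h_2s_0^2 .$$

To compute $D_i$, put $z:=(x_1/x_0,x_2/x_0)$. Then
$$D_i=x_0(p_i)^2x_0(q_i)\det\big(\partial z(p_i),\partial z(q_i)\big).$$
As functions on $\PP^1$, we have $z_1=(\lambda+\alpha)h_1/h_0$ and $z_2^2=(\lambda-4\beta)(\lambda+\beta)^2/\lambda$. At a point where $\lambda=-\alpha$, the logarithmic derivative of $z_2$ with respect to $\lambda$ is $1/\sqrt5$, and $z_2=-\sqrt5\,h_2/h_0$. By \eqref{wl}, at every such point
$$\partial z=\frac{h_1h_2}{s_0^2}\,(h_1,-h_2).$$
Exchanging $\alpha$ with $\beta$ and the indices $1$ and $2$, we get the opposite expression at the points where $\lambda=-\beta$. Evaluating at $p_i$ and $q_i$ gives
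$$D_1=2\rho^2\,\frac{(h_0h_1h_2)^3}{s_0},\qquad D_2=-2\rho^2\,\frac{(h_0h_1h_2)^3}{s_0}.$$
Consequently, by the table,
$$v_1(s_0)=-\frac{2s_0^2}{\rho^2h_2^3}=\frac{2\alpha^3}{\sqrt5},\qquad v_2(s_0)=-\frac{2\alpha^3s_0^2}{\rho^2h_1^3}=\frac{2}{\sqrt5}.$$
All our Laurent polynomials have real coefficients. So the values for $i=-1,-2$ are the complex conjugates of those for $i=1,2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{span}]
By Lemmas \ref{formula}--\ref{values}, the bundle $L_0:=L$ is good. The rotation $t\mapsto\zeta t$ permutes the six pairs, multiplies $P$ and $Q$ by constants, and preserves $\partial$. Substituting $\zeta^{-k}t$ for $t$ in $x$, $G^\pm$, $s_0$ and $s_1$, we obtain good bundles $L_k$ for $k\in\ZZ/5$. They are distinct. Otherwise they would all coincide, and the pencil $\langle s_0,s_1\rangle$ would be invariant under the rotation. But its only member vanishing at $t=0$ is $s_0$, which is not an eigenvector.

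The constants $\kappa_i$ are the same for all the $L_k$, so they do not affect ranks. The vector $v$ attached to $L_k$ and $s_0(\zeta^{-k}t)$ has component $0$ at $\infty$, and component $v_{j-k}(s_0)$ at $j\in\ZZ/5$. These five vectors form, up to a constant, the circulant matrix with first row $(0,\alpha^3,1,1,\alpha^3)$. Its eigenvalues are
$$2\alpha^3+2,\qquad\alpha^4+\beta\ \ (\text{twice}),\qquad\alpha^3\beta+\alpha=\alpha^3\ \ (\text{twice}),$$
and none of them is zero. So the five vectors span the hyperplane of vectors with component $0$ at $\infty$. The vectors attached to $s_1(\zeta^{-k}t)$ lie outside this hyperplane. Both assertions follow.
\end{proof}

\subsection{Proofs of the theorems}

Let $(\cU,o)$ be the base of the universal deformation of the cover in Proposition \ref{span}, and write $\Phi_k:=\Phi_{L_k}$.

\begin{proof}[Proof of Theorem \ref{geom}]
The proof of Proposition \ref{Phi} extends $L_0,\dots,L_4$ to five distinct bundles on $C_b$, for $b$ near $o$. They satisfy 1) and 2), and each of them identifies $\tC_b$ with a curve $\tC_{b,0}\subset\tS_b$. The differential of $\Phi_k(b,\cdot)$ at $0$ is injective for $b=o$, hence for $b$ near $o$. If $C_b$ is general, it has no further nets of degree $6$. So the assertions of the theorem hold on a nonempty Euclidean open subset of $\cR_{6,3}$. They are constructible conditions, so they hold for the general pair.
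\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal V\subset\cU$ be the submanifold on which all six $\tau_i$ vanish, so that $T_o\mathcal V=\ker d\tau$. The covers over $\mathcal V$ are special. Special covers are parametrized by an open subset of the affine space $\CC^{12}$ of the points $p_i,q_i$. Hence the images in $\Rbar$ of any two points of $\mathcal V$ are equal or lie on a rational curve.

Consider the germ of holomorphic map
$$\Psi:\mathcal V\times(\CC^2)^5\to\cU,\qquad\Psi(b,\xi^0,\dots,\xi^4):=\Phi_4\big(\cdots\Phi_1(\Phi_0(b,\xi^0),\xi^1)\cdots,\xi^4\big).$$
Since $\Phi_k(b,0)=b$, the image of its differential at $(o,0,\dots,0)$ is
$$T_o\mathcal V+\Pi_{L_0}+\dots+\Pi_{L_4}.$$
By Proposition \ref{span} this is all of $T_o\cU$. So the image of $\Psi$ contains a neighbourhood of $o$. By Proposition \ref{Phi}, the class of each point in this neighbourhood is joined to the image of $\mathcal V$ by a chain of at most five rational curves. Thus there is a nonempty Euclidean open set $W\subset\Rbar$ in which any two points are joined by a chain of rational curves of $\Rbar$.

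The pairs of points joined by such a chain form a countable union of closed subvarieties of $\Rbar\times\Rbar$. Indeed, these are the images of the spaces of two-pointed stable maps of genus $0$ under evaluation. The union contains $W\times W$, so by Baire's theorem one of the subvarieties is the whole product. Hence $\Rbar$ is rationally chain connected.

A theorem of Hacon and M\textsuperscript{c}Kernan \cite[Corollary 1.8 of the arXiv version]{HM} states that a rationally chain connected projective variety with divisorially log terminal singularities is rationally connected. The variety $\Rbar$ has finite quotient singularities, which are log terminal. Therefore it is rationally connected.
\end{proof}

\begin{oss}
It follows that the moduli space of curves of genus $6$ with a subgroup of order $3$ in the Jacobian is rationally connected as well, since it is the quotient of $\cR_{6,3}$ by $\eta\mapsto\eta^{-1}$.
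\end{oss}

\begin{thebibliography}{CEFS}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

\bibitem[BC]{BC} I. Bauer, F. Catanese, \emph{The rationality of certain moduli spaces of curves of genus $3$}, arXiv:0805.2534.

\bibitem[BV]{BV} I. Bauer, A. Verra, \emph{The rationality of the moduli space of genus four curves endowed with an order three subgroup of their Jacobian}, arXiv:0808.1318.

\bibitem[BrV]{BrV} A. Bruno, A. Verra, \emph{$\mathcal M_{15}$ is rationally connected}, in: Projective varieties with unexpected properties, de Gruyter, 2005, 51--65.

\bibitem[Br]{Br} G. Bruns, \emph{Twists of Mukai bundles and the geometry of the level $3$ modular variety over $\overline{\mathcal M}_8$}, arXiv:1606.07038.

\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas, F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. 194 (2013), 73--118.

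\bibitem[DFL]{DFL} I. Dolgachev, B. Farb, E. Looijenga, \emph{Geometry of the Wiman--Edge pencil, I: algebro-geometric aspects}, Eur. J. Math. 4 (2018).

\bibitem[GV]{GV} A. Garbagnati, A. Verra, \emph{Views on level $\ell$ curves, K3 surfaces and Fano threefolds}, arXiv:2108.12215.

\bibitem[HM]{HM} C. Hacon, J. M\textsuperscript{c}Kernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007), 119--136; arXiv:math/0504330.

\end{thebibliography}

\end{document}
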